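\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbf W}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Om}{\underline\Omega}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{dem}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\title{Optimal Lifting Theorems for Small Omega Powers}
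\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Stable Lifting Theorems of De Clercq and Florence lift the cohomology of smooth profinite groups, with values in high enough small Omega powers. We give their optimal form, for all small Omega powers.

Let $k$ be a field with $q=p^r$ elements, and let $V$ be a representation of a profinite group over $k$, of dimension $d\geq 2$. Put $e=r(d-1)$ if $q>2$, and $e=d-2$ if $q=2$. For $n\geq 0$, put $\nu=\max\{0,\min(n+1,e-n-1)\}$. We show that, after a cyclotomic twist, a class with values in $\Om^n(V)$ becomes induced from dimension one when multiplied by $p^\nu$, and lifts through $\Frob^t$ when multiplied by $p^{\min(t,\nu)}$ (Theorem \ref{A}). Both exponents are attained in Galois cohomology, for all $q,d,n,t$ and in every positive degree (Theorem \ref{B}). The exact stable range is therefore $n\geq e-1$. We also lower the depth required in the Second Stable Lifting Theorem, from $n+r(d-1)$ to $\max(n,e)$.
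\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $k$ be a finite field, with $q=p^r$ elements. Let $G$ be a profinite group, and let $V$ be a $(k,G)$-module, of dimension $d\geq 2$. In \cite{DCF}, De Clercq and Florence attach to $V$ its small Omega powers $\Om^n(V)$. These are $\W_{n+1}(k)$-modules, and $\Om^0(V)=V$. They come with two natural surjections,
$$\Frob^t:\Om^{n+t}(V^{(-t)})\lra \Om^n(V)\qquad\text{and}\qquad \sigma_n:\bigoplus_{L\in\mathbb P(V)}\Om^n(L)\lra\Om^n(V).$$
The Stable Lifting Theorems \cite[\S16]{DCF} assume that $n\geq r(d-1)-1$. They state that these surjections are then of Kummer type, of depth at most $n+t$ and $n+r(d-1)$, respectively. Consequently, after a twist by an $s$-cyclotomic module of that depth, both are onto on $H^s$.

This paper determines what happens for every $n$. Put
$$e:=\begin{cases} r(d-1)&\text{if }q>2,\\ d-2&\text{if }q=2,\end{cases}\qquad\qquad \nu:=\max\{0,\ \min(n+1,\ e-n-1)\}.$$
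Theorems \ref{A} and \ref{B} say the following.

\begin{enumerate}
\item For all $n\geq 0$ and $t\geq1$, the cokernels of $\Frob^t$ and of $\sigma_n$ on twisted cohomology are killed by $p^{\min(t,\nu)}$ and by $p^\nu$, respectively.
\item Neither exponent can be lowered, for any value of $q,d,n,t$ and of the degree $s\geq 1$, even for absolute Galois groups of function fields over $\mathbb C$. In particular, each Stable Lifting Theorem holds for all $(G,V)$ if and only if $n\geq e-1$. The bound of \cite{DCF} is thus sharp for $q>2$, and improves by exactly one for $q=2$.
\item For $\sigma_n$, a cyclotomic module of depth $\max(n,e)$ is enough. If $q>2$ and $d\geq 3$, depth $n$ is enough in the whole stable range.
\end{enumerate}

Since $\Om^n(V)$ has exponent $p^{n+1}$, depth $n$ is the least one for which its twist is defined.

Let us compare this with earlier work. That lifting may fail for $n=0$, for a suitable $V$, is pointed out in an exercise of \cite[\S16]{DCF}, which relies on $R$-equivalence \cite{CTS}. Recently, De Clercq \cite{DC} constructed classes that are not $R$-trivial in every degree, for a particular family of mod $p$ modules. A neighbouring question is that of lifting Galois representations from $k$ to $\W_2(k)$. This is always possible in dimension two, and up to dimension four over $\F_2$ (see \cite{DCF2}, which extends a theorem of Khare and Serre). Merkurjev and Scavia \cite{MS1,MS2} proved that it fails in all other cases. All these results start from mod $p$ data, which here is the case $n=0$. We are not aware of any earlier result on the range $0<n<r(d-1)-1$, or on the depth.

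Our proofs rest on two ideas.

\subsection{First idea.}
All small Omega powers are quotients $P/N_j$ of a single lattice $P$, filtered by the divisibility of a finite Radon transform. Inverting this transform shows that $N_j$ is a direct summand of a permutation lattice, as soon as $j\geq e$. To save depth, we only lift a class to $P$ modulo $p$. What remains comes from a lower Omega power, and the process can be repeated.

\subsection{Second idea.}
The quotient $P/N_j$ also embeds in the truncated Witt vectors of the polynomial ring $\Sym(V)$, the $i$-th Witt coordinate having degree $p^i$. Now a polynomial in one variable, of degree less than $p^h$ and invariant under $p^h$ translations, is constant. This gives $p$-adic estimates, for all subgroups of a group of transvections at once. They obstruct factorization through permutation lattices, and a generic Kummer extension turns this obstruction into a Galois cohomology class.

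\medskip

Section \ref{sec2} contains definitions, and section \ref{sec3} describes the two models of small Omega powers. The positive results are prepared in section \ref{sec4}, and the $p$-adic estimates in section \ref{sec5}. In section \ref{sec6}, we show that being of Kummer type is detected by a single Galois cohomology class. The main Theorems are stated and proved in section \ref{sec7}.

\section{Notation and basic facts.}\label{sec2}

We write $\W=\W(k)$ and $\W_m=\W/p^m$. The Teichm\"uller representative is denoted by $\tau$, and the $p$-adic valuation by $v_p$. Since $k$ is perfect, the Frobenius twist $V^{(i)}$ is defined for every $i\in\Z$.

\subsection{Modules and lattices.}
All actions factor through finite quotients of $G$. A \emph{$(\W,G)$-module} is a $\W$-module of finite length, with a linear action of $G$. A \emph{lattice} is a free $\W$-module of finite rank, with such an action. It is a \emph{permutation lattice} if $G$ permutes some basis, and a \emph{$p$-permutation lattice} if it is a direct summand of a permutation lattice. For instance, a lattice induced from a character with values in $\tau(k^\times)$ is $p$-permutation, because this character has order prime to $p$.

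If $\Gamma$ is a finite group and $P,Q$ are $p$-permutation lattices, Shapiro's Lemma gives
\begin{equation}\label{ext}
\Ext^1_{\W[\Gamma]}(P,Q)=H^1(\Gamma,\Hom_\W(P,Q))=0.
\end{equation}

\subsection{Extensions of Kummer type.}
We recall two notions from \cite[\S14]{DCF}. Let $D\geq 0$ be an integer. Extensions \emph{of Kummer type, of depth $\leq D$}, form the smallest class of extensions of $(\W,G)$-modules that contains
$$0\lra k\lra \W_{D+1}\lra\W_D\lra 0,$$
and is closed under finite direct sums, pullbacks, pushforwards, induction from open subgroups and composition of epimorphisms. For $D=0$, these are the split extensions.

Let $s\geq1$. An \emph{$s$-cyclotomic module of depth $D$} is a $(\W,G)$-module $\T$, free of rank one over $\W_{D+1}$, such that $\T\to\T/p$ is $s$-surjective. Here \emph{$s$-surjective} means onto on $H^s(H,-)$, for every open subgroup $H\subset G$. By induction on $a$, the maps $\T/p^b\to\T/p^a$ are then $s$-surjective for all $a\leq b\leq D+1$.

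An epimorphism $f:B\to C$ defines an extension $\E(f)$. Its multiple $p^u\E(f)$, for the Baer sum, is its pullback by $p^u\Id_C$, and also its pushforward by multiplication by $p^u$.

\begin{defi}
An epimorphism is $D$-basic if it is of the form $Q/p^b\to Q/p^a$, where $Q$ is a $p$-permutation lattice and $0\leq a\leq b\leq D+1$. A $D$-cover is a finite composite of pullbacks of $D$-basic epimorphisms, between modules killed by $p^{D+1}$.

Let $c:Y\to C$ and $f:B\to C$ be morphisms of $(\W,G)$-modules killed by $p^{D+1}$. We say that $c$ lifts $D$-locally through $f$, if there is a $D$-cover $Y'\to Y$ such that the composite $Y'\to C$ factors through $f$.
\end{defi}

Since covers can be composed, local lifts can be performed one after the other. The word ``locally'' will always mean ``after composing with a cover''.

\begin{lem}\label{local}
Let $f:B\to C$ be an epimorphism of $(\W,G)$-modules killed by $p^{D+1}$. Assume that $p^u\Id_C$ lifts $D$-locally through $f$. Then $p^u\E(f)$ is of Kummer type, of depth $\leq D$. If $\T$ is $s$-cyclotomic of depth $D$, then $p^u$ kills the cokernel of
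$$H^s(H,B\otimes\T)\lra H^s(H,C\otimes\T),$$
for every open subgroup $H\subset G$.
\end{lem}

\begin{dem}
For $i\leq D$, the map $\W_{i+1}\to\W_i$ is a pullback of $\W_{D+1}\to\W_D$. By composing, inducing and taking direct summands, we see that $D$-basic epimorphisms are of Kummer type, of depth $\leq D$. Hence so are $D$-covers. By assumption, some $D$-cover $g:Y'\to C$ factors through the middle term of $p^u\E(f)$. This presents $p^u\E(f)$ as a pushforward of $\E(g)$.

The functor $-\otimes\T$ is exact on modules killed by $p^{D+1}$. It makes $D$-basic epimorphisms $s$-surjective, by Shapiro's Lemma. This property passes to pullbacks, by naturality of connecting maps, and to composites. So $g\otimes\T$ is $s$-surjective, and the last assertion follows.
\end{dem}

\section{Two models for small Omega powers.}\label{sec3}

\begin{defi}
Let $P=P(V)$ be the $\W$-module generated by symbols $[v]$, for $v\in V$, subject to $[\lambda v]=\tau(\lambda)[v]$ for $\lambda\in k$. Let $Q=Q(V)$ be the module of functions $f:V^*\to\W$ such that $f(\lambda\phi)=\tau(\lambda)f(\phi)$ for $\lambda\in k$. The Radon transform is the linear map
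$$R=R_V:P\lra Q,\qquad R[v](\phi)=\tau(\phi(v)).$$
For $j\geq0$, we put $N_j:=R^{-1}(p^jQ)$ and $C_j:=P/N_j$.
\end{defi}

Both $P$ and $Q$ are $p$-permutation lattices, of rank $|\mathbb P(V)|$. The modules $P$ and $N_j$ are functorial in $V$, and $pN_j\subset N_{j+1}$. These definitions also make sense in dimension one, where $R$ is an isomorphism. Filtrations such as $(N_j)$ are a standard tool for Smith normal forms of incidence maps; see \cite{CSX}.

\subsection{Witt coordinates.}
Consider the $\W$-linear map
$$P\lra\W(\Sym_k(V)),\qquad [v]\mapsto\tau(v).$$
Denote by $g_0(x),g_1(x),\ldots$ the Witt coordinates of the image of $x\in P$. The Witt polynomials being isobaric, $g_i(x)$ is homogeneous of degree $p^i$. Viewing it as a polynomial function on $V^*$, we have
\begin{equation}\label{eval}
R(x)(\phi)=(g_0(x)(\phi),\ g_1(x)(\phi),\ldots)\in\W.
\end{equation}

\begin{lem}\label{witt}
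For $x=\sum a_v[v]\in P$ and $j\geq0$, the following are equivalent.

i) The element $x$ belongs to $N_j$.

ii) For every finite extension $k'/k$ and every $k$-linear map $\phi:V\to k'$, the sum $\sum a_v\tau(\phi(v))$ belongs to $p^j\W(k')$.

iii) We have $g_i(x)=0$ for all $i<j$.
\end{lem}

\begin{dem}
Condition ii) says that the $g_i(x)$, for $i<j$, vanish at all $\overline k$-points of $V^*$. It is thus equivalent to iii), and it implies i). For the converse, we use a computation from \cite[\S12]{DCF}. With $\tr:k'\to k$ the trace, we have
$$\sum_{z\in k'^\times}\tau(z)^{-1}\tau(\tr(yz))=\kappa\,\tau(y)\quad (y\in k'),\qquad \kappa:=\sum_{z\in k'^\times}\tau(z)^{-1}\tau(\tr (z)).$$
Modulo $p$, we find $\kappa\equiv\sum_{0\leq i<[k':k]}\sum_z z^{q^i-1}=-1$, so that $\kappa$ is a unit. The sum in ii) is therefore a $\W(k')$-linear combination of the values of $R(x)$ at the forms $\tr(z\phi)\in V^*$.
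\end{dem}

Recall that the medium Omega power $\Omega^n(V)$ is the quotient of the divided power $\Gamma_\W^{p^n}(V)$ by the kernel of its pairing with $\Gamma_\W^{p^n}(V^*)$. On the pure symbols of $v$ and $\phi$, this pairing takes the value $\tau(\phi(v))^{p^n}\in\W_{n+1}$. The small Omega power $\Om^n(V)\subset\Omega^n(V)$ is spanned by the classes $(v)_n$ of pure symbols, and $\Frob^t$ sends $(v)_{n+t}$ to $(v^{(t)})_n$.

\begin{prop}\label{model}
The assignment $(v)_n\mapsto[v^{(n)}]$ defines a natural isomorphism $\Om^n(V)\simeq C_{n+1}(V^{(n)})$. It identifies $\Frob^t$ and $\sigma_n$ with the quotient maps
$$C_{n+t+1}\lra C_{n+1}\qquad\text{and}\qquad P/p^{n+1}\lra C_{n+1},$$
formed for $V^{(n)}$.
\end{prop}

\begin{dem}
Divided powers and their pairing commute with extension of scalars. Over a field $k'$ with at least $p^n$ elements, pure symbols span $\Gamma^{p^n}$ \cite[\S6]{DCF}. Hence $\sum a_v(v)_n$ vanishes if and only if $\sum a_v\tau(\phi(v)^{p^n})$ vanishes in $\W_{n+1}(k')$, for all finite $k'/k$ and all $k$-linear $\phi:V\to k'$. The maps $v^{(n)}\mapsto\phi(v)^{p^n}$ are exactly the $k$-linear maps $V^{(n)}\to k'$. Lemma \ref{witt} then gives the isomorphism. The rest is checked on symbols, using $P(V)=\bigoplus_L P(L)$.
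\end{dem}

\subsection{Inversion.}
For $q>2$, the next Lemma plays the r\^ole that the Transfer has in \cite{DCF}.

\begin{lem}\label{inversion}
The map $R$ is injective. If $q>2$, then $p^eQ\subset R(P)$. If $q=2$, then $R$ is the direct sum of multiplication by $2^{d-1}$ on the trivial lattice $\W$, and of a map of $p$-permutation lattices $R_0:P_0\to Q_0$ such that $2^eQ_0\subset R_0(P_0)$.
\end{lem}

\begin{dem}
For $\phi\neq0$ in $V^*$, let $\delta_\phi\in Q$ be the function supported on $k\phi$, with value $1$ at $\phi$. These functions span $Q$. Put $x_\phi:=\sum_{\phi(v)=1}[v]$. A form $\psi\notin k\phi$ takes each value $q^{d-2}$ times on the affine hyperplane $\{\phi=1\}$.

If $q>2$, we have $\sum_{\lambda\in k}\tau(\lambda)=0$, whence $R(x_\phi)=q^{d-1}\delta_\phi$.

If $q=2$, we get $R(x_\phi)=2^{d-2}(\mathbf 1+\delta_\phi)$, where $\mathbf 1=\sum_{\psi\neq 0}\delta_\psi$. Here $P$ and $Q$ are permutation lattices of odd rank. Each is thus the direct sum of its augmentation kernel, $P_0$ or $Q_0$, and of the line spanned by the sum of its basis. All row and column sums of $R$ equal $2^{d-1}$, so $R$ respects these decompositions. Finally, $x_\phi-x_\psi$ lies in $P_0$, and is sent to $2^{d-2}(\delta_\phi-\delta_\psi)$.

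In both cases $R$ has finite cokernel, hence is injective.
\end{dem}

\section{Lowering the depth.}\label{sec4}

\subsection{Successive approximation.}
In this subsection, $R:P\to Q$ is any injection of $p$-permutation lattices, and $a\geq0$ is an integer such that $p^aQ\subset R(P)$. We define $N_j$ and $C_j$ as before. Thus $R$ identifies $C_j$ with the image of $P/p^j$ in $Q/p^j$. Denote by $\rho_j:P/p^j\to C_j$ the quotient map. Multiplication by $p$ on $P$ induces an injection $\Ver:C_j\to C_{j+1}$, with image $pC_{j+1}$. Note that
\begin{equation}\label{deep}
N_m\subset p^{m-a}P\qquad\text{for } m\geq a.
\end{equation}

The following Lemma is, in our language, the argument of the First Stable Lifting Theorem.

\begin{lem}\label{first}
If $a\leq m\leq m'\leq D+1$, then $C_{m'}\to C_m$ is a $D$-cover.
\end{lem}

\begin{dem}
Since $p^mQ\subset R(P)$, this map is the pullback of $Q/p^{m'}\to Q/p^m$ by the inclusion $C_m\subset Q/p^m$.
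\end{dem}

\begin{prop}\label{approx}
Let $m\geq a$ and $D\geq\max(m-1,a)$. Let $Y$ be a $(\W,G)$-module killed by $p^{D+1}$. Then every morphism $c:Y\to C_m$ lifts $D$-locally through $\rho_m$.
\end{prop}

\begin{dem}
First let $i$ be an integer with $a+1\leq i\leq D+1$. By (\ref{deep}), there is an exact sequence
$$0\lra C_{i-1}\stackrel{\Ver}\lra C_i\lra P/p\lra0.$$
The map $P/p^i\to P/p$ is $D$-basic. Hence any morphism $b$ to $C_i$ can be written, locally, as
\begin{equation}\label{step}
b=\rho_i\circ z+\Ver\circ b',
\end{equation}
where $z$ takes values in $P/p^i$, and $b'$ in $C_{i-1}$.

Assume that $m=a$. By Lemma \ref{first}, $c$ lifts locally to a morphism $b$ with values in $C_{a+1}$. Apply (\ref{step}) with $i=a+1$, and project to $C_a$. We get, locally,
$$c=\rho_a\circ z+p\,b',$$
where $b'$ again takes values in $C_a$. Now treat $b'$ in the same way. Since $p^aC_a=0$, we obtain a local lift of $c$ after $a$ steps.

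For $m>a$, we use induction on $m$. Apply (\ref{step}) to $b=c$, and lift $b'$ locally through $\rho_{m-1}$. It remains to note that $\Ver\circ\rho_{m-1}$ is the composite of $p:P/p^{m-1}\to P/p^m$ and of $\rho_m$.
\end{dem}

\subsection{The edge of the stable range.}
We return to the Radon transform of $V$. Factoring it through planes saves one more unit of depth, when $m=e$.

\begin{prop}\label{edge}
Assume that $q>2$ and $d\geq3$. Then the identity of $C_e$ lifts $(e-1)$-locally through $\rho_e$.
\end{prop}

\begin{dem}
Let $L$ run through the lines of $V$, and $\Pi$ through its planes. Put
$$B:=\bigoplus_\Pi P(\Pi),\qquad B':=\bigoplus_{L\subset\Pi}P(\Pi/L),\qquad B'':=\bigoplus_L Q(V/L).$$
Since $P(\Pi/L)=Q(\Pi/L)$, we have $B'=\bigoplus_\Pi Q(\Pi)=\bigoplus_LP(V/L)$. This gives injections of $p$-permutation lattices
$$R_1:=\bigoplus_\Pi R_\Pi:B\lra B',\qquad R_2:=\bigoplus_LR_{V/L}:B'\lra B''.$$
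By Lemma \ref{inversion}, their cokernels are killed by $p^r$ and $p^{e-r}$, respectively. For $[v]\in P(\Pi)$, the $L$-component of $R_2R_1[v]$ is the restriction of $R[v]$ to $(V/L)^*$ if $L\subset\Pi$, and is zero otherwise.

Let $\pi:B\to P$ be the natural map, and let $\iota:P\to B$ send $[v]$ to the sum of its copies in the planes containing $v$. Let $\iota'':Q\to B''$ be given by restrictions, and $\pi'':B''\to Q$ by the sum of extensions by zero. Then
$$R_2R_1\iota=\iota''R,\qquad \pi''R_2R_1=R\pi,\qquad \pi''\iota''=|\mathbb P^{d-2}(k)|\cdot\Id.$$
The first identity holds because $v$ and a line $L\not\ni v$ lie in a unique plane. The second holds because a form which is nonzero at $v\in\Pi$ kills a unique line of $\Pi$. The third counts the lines in a hyperplane. Note that $|\mathbb P^{d-2}(k)|$ is prime to $p$.

We now work modulo $p^e$, with $D=e-1$. Since $1\leq r\leq e-1$, Proposition \ref{approx} applies to both $R_1$ and $R_2$, with $m=e$. Let $c:C_e\to Q/p^e$ be the inclusion. By the first identity, $\iota''c$ takes values in $R_2R_1(B/p^e)$. So, locally, $\iota''c=R_2y$ for a morphism $y$ to $B'/p^e$. The values of $y$ lie in the sum of $R_1(B/p^e)$ and of the kernel of $R_2$ modulo $p^e$. By (\ref{deep}), this kernel is contained in $p^rB'/p^eB'$, hence in $R_1(B/p^e)$. So, locally, $y=R_1z$. The last two identities give $|\mathbb P^{d-2}(k)|\,c=R\pi z$, which provides the lift.
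\end{dem}

\section{Witt vectors invariant under transvections.}\label{sec5}

Choose a decomposition $V=U\oplus kv$. Let the additive group $U$ act on $V$, an element $\gamma\in U$ fixing $U$ pointwise and sending $v$ to $v+\gamma$. Let $\phi_0$ be the form with kernel $U$, such that $\phi_0(v)=1$. Put
$$\ell:P\lra\W,\qquad \ell(x):=R(x)(\phi_0).$$
This linear form is $U$-invariant. It satisfies $\ell([v])=1$ and $\ell(N_i)\subset p^i\W$. For an additive subgroup $H\subset U$, put
$$o_H:=\sum_{\gamma\in H}[\gamma]\qquad\text{and}\qquad s_H:=\sum_{\gamma\in H}[v+\gamma]-o_H.$$

\begin{lem}\label{inv}
Let $H\subset U$ be an additive subgroup, of order $p^h$. The following holds.

1) If the class of $x\in P$ in $C_m$ is $H$-invariant, then $v_p(\ell(x))\geq\min(h,m)$.

2) We have $s_H\in N_h$.

3) If $p=2$ and $h\geq1$, we have $o_H\in N_{h-1}$.
\end{lem}

\begin{dem}
Let $g\in\Sym(V)=\Sym(U)[v]$ be $H$-invariant, of degree $<p^h$. As a polynomial in $v$ over the domain $\Sym(U)$, the difference $g(v)-g(0)$ vanishes at the $p^h$ elements of $H$. Hence $g\in\Sym(U)$.

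In 1), the coordinates $g_i(x)$ are $H$-invariant for $i<m$, by Lemma \ref{witt}. For $i<\min(h,m)$, they thus belong to $\Sym^{p^i}(U)$, and vanish at $\phi_0$. We conclude by (\ref{eval}).

The element $s_H$ is $H$-invariant. For $i<h$, its coordinate $g_i(s_H)$ therefore lies in $\Sym(U)$. It is then unchanged by the projection $V\to U$ with kernel $kv$. This projection kills $s_H$, so $g_i(s_H)=0$. This proves 2).

We prove 3) by induction on $h$, the case $h=1$ being empty. Write $H=H_1\sqcup(\gamma+H_1)$, with $H_1$ of index two. The endomorphism of $V$ fixing $U$ and sending $v$ to $\gamma$ maps $s_{H_1}\in N_{h-1}$ to $o_H-2o_{H_1}$. By induction, $2o_{H_1}\in 2N_{h-2}\subset N_{h-1}$.
\end{dem}

\begin{prop}\label{lower}
Let $j,t\geq1$ and $u\geq0$. Denote by $\pi:N_j\to N_j/N_{j+t}$ the quotient map. Assume that $p^u\pi$ factors, $U$-equivariantly, through a permutation lattice. Then
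$$u\geq\min(t,\ j,\ e-j).$$
\end{prop}

\begin{dem}
We may assume that $j<e$. Let $\Gamma\subset U$ be an additive subgroup of order $p^m$, to be chosen at the end. Over $\Gamma$, write the permutation lattice as $\bigoplus_{i\geq1}\W[\Gamma/H_i]$. The factorization provides $H_i$-invariant linear forms $f_i:N_j\to\W$, and elements $x_i\in N_j$ that are $H_i$-invariant modulo $N_{j+t}$, such that
$$p^uy\equiv\sum_{i\geq1}\ \sum_{g\in\Gamma/H_i}f_i(g^{-1}y)\,gx_i\pmod{N_{j+t}}\qquad\text{for all }y\in N_j.$$
Apply $\ell$. The difference of the two sides becomes a $\Gamma$-invariant linear form on $N_j$, with values in $p^{j+t}\W$. Write it as $p^{j+t}f_0$, and put $H_0:=\Gamma$. Extend all forms to $N_j[1/p]=P[1/p]$, and evaluate at $[v]$. We get
\begin{equation}\label{sum}
p^u=\sum_{i\geq0}c_iw_i,\qquad w_i:=\sum_{\gamma\in\Gamma/H_i}f_i([v+\gamma]),
\end{equation}
where $c_0=p^{j+t}$, and $c_i=\ell(x_i)$ for $i\geq1$.

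We bound the valuation of each term. Drop the index $i$, and write $|H|=p^h$. By Lemma \ref{inv}, 1), and because $\ell(N_j)\subset p^j\W$, we have
\begin{equation}\label{c}
v_p(c)\geq\max\big(j,\ \min(h,j+t)\big).
\end{equation}
Since $p^{j-b}N_b\subset N_j$ for $b\leq j$, we also have
\begin{equation}\label{f}
v_p(f(x))\geq\min(0,\ b-j)\qquad\text{for all } b\geq 0\text{ and }x\in N_b.
\end{equation}
Finally, for every complement $H'$ of $H$ in the $\F_p$-vector space $\Gamma$,
\begin{equation}\label{w}
w=f(s_{H'})+f(o_{H'}).
\end{equation}

\smallskip
\noindent\emph{First estimate. Assume that $m\leq j+t$, and that $\lambda\Gamma=\Gamma$ for some $\lambda\in k\setminus\{0,1\}$. Then $u\geq\min(j,m-j)$.}

Two subspaces of the same dimension have a common complement. (This follows by induction on the codimension, since a vector space is never the union of two proper subspaces.) Let $H'$ be a common complement of $H$ and of $\lambda^{-1}H$ in $\Gamma$. Then (\ref{w}) holds for both $H'$ and $\lambda H'$. As $o_{\lambda H'}=\tau(\lambda)o_{H'}$, we deduce
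$$(\tau(\lambda)-1)\,w=\tau(\lambda)f(s_{H'})-f(s_{\lambda H'}).$$
The factor $\tau(\lambda)-1$ is a unit. By Lemma \ref{inv}, 2) and (\ref{f}), we get $v_p(w)\geq\min(0,m-h-j)$. Together with (\ref{c}), this yields
$$v_p(cw)\geq\max(j,h)+\min(0,m-h-j)\geq\min(j,m-j).$$
The estimate now follows from (\ref{sum}).

\smallskip
\noindent\emph{Second estimate. Assume that $p=2$ and $m\leq j+t+1$. Then $u\geq\min(j,m-1-j)$.}

If $h<m$, then $v_p(c)\geq\max(j,h)$ by (\ref{c}). By Lemma \ref{inv}, both $s_{H'}$ and $o_{H'}$ lie in $N_{m-h-1}$. Hence
$$v_p(cw)\geq\max(j,h)+\min(0,m-1-h-j)\geq\min(j,m-1-j).$$
If $h=m$, then $v_p(c)\geq m-1$, and $w=f([v])$ has valuation $\geq-j$. The estimate follows.

\smallskip
It remains to choose $\Gamma$. Note that $U$ has order $p^e$ if $q>2$, and $2^{e+1}$ if $q=2$.

If $p$ is odd, take $m=\min(e,j+t)$, and use the first estimate with $\lambda=-1$.

If $q=2$, take $m=\min(e,j+t)+1$, and use the second estimate.

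If $p=2$, $q>2$ and $j+t\geq e$, take $\Gamma=U$, and use the first estimate with any $\lambda\neq0,1$.

If $p=2$, $q>2$ and $j+t<e$, take $m=j+t+1$, and use the second estimate.
\end{dem}

\section{Detecting Kummer type in Galois cohomology.}\label{sec6}

From now on, $F_0$ is a field of characteristic not $p$, containing all roots of unity of $p$-power order. We identify the group of these roots with $\Q_p/\Z_p$. For a field $F\supset F_0$, with absolute Galois group $G_F$, Kummer theory shows that the trivial modules $\W_{D+1}$ are $1$-cyclotomic.

The construction below uses a coflasque resolution, as in \cite{CTS}. Its combination of Kummer theory and divisors on a generic extension is inspired by the computation of negligible classes in \cite{MS1}. For the related order of a lattice modulo permutation lattices, see \cite[\S6]{FHY}.

\begin{thm}\label{generic}
Let $\Gamma$ be a finite group, and let $C$ be a $(\W,\Gamma)$-module. There exist a finitely generated extension $F/F_0$, a surjection $G_F\to\Gamma$ and a class $c\in H^1(F,C)$, such that the following conditions are equivalent, for every extension of $(\W,\Gamma)$-modules
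$$\E:0\lra A\lra B\lra C\lra0.$$

i) The extension $\E$ is of Kummer type.

ii) The class $c$ lifts to $H^1(F,B)$.

iii) The extension $\E$ is a pushforward of an extension $0\to\Lambda\to Y\to C\to0$ of $\W[\Gamma]$-modules, where $\Lambda$ is a permutation lattice.
\end{thm}

\begin{dem}
Put $\widehat C:=\Hom(C,\Q/\Z)$, and consider the $\Gamma$-set $X:=\widehat C\sqcup\Gamma$. Let $M$ be the kernel of the map $\Z[X]\to\widehat C$ which is tautological on $\widehat C$, and zero on $\Gamma$. This map is onto on $H$-invariants, for every subgroup $H\subset\Gamma$. Since $H^1(H,\Z[X])=0$, we get
\begin{equation}\label{cofl}
H^1(H,M)=0.
\end{equation}
A form $f\in M^*:=\Hom(M,\Z)$ extends uniquely to a map $\Z[X]\to\Q$. It thus induces a character $\widehat C\to\Q/\Z$, that is, an element $\theta(f)\in C$. The map $\theta:M^*\to C$ is equivariant and onto. Its kernel is the permutation module $\Z[X]^*$.

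Let $K\subset K'$ be the fraction fields of the group algebras of $M\subset\Z[X]$, over $F_0$. The group $\Gamma$ permutes the variables of $K'$, and acts faithfully on $K$. The group $C$ scales each monomial by the corresponding character, with fixed field $K$. Put $F:=K^\Gamma$. Then $K'/F$ is Galois, with group $C\rtimes\Gamma$. Let $c\in H^1(F,C)$ be the class of the cocycle given by the first projection.

For every $(\W,\Gamma)$-module $B$, Kummer theory gives an equivariant isomorphism $H^1(K,B)\simeq K^\times\otimes_\Z B$, natural in $B$. The restriction of $c$ to $K$ is the image of
$$\theta\in\Hom(M^*,C)=M\otimes_\Z C.$$
Indeed, let $p^a$ kill $C$, and let $\chi\in\widehat C$ be the class of $m\in\Z[X]$. Then $\chi$ sends both elements to the Kummer class of the monomial $p^am\in M$.

We prove that ii) implies iii). The ring $F_0[M]$ is factorial, with group of units $F_0^\times\times M$. We thus have an exact sequence of $\Gamma$-modules
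$$0\lra M\lra K^\times/F_0^\times\lra\mathrm{Div}\lra0,$$
where $\mathrm{Div}$ is free on the $\Gamma$-set of prime divisors. By (\ref{cofl}) and Shapiro's Lemma, it splits. Hence there is an equivariant retraction $K^\times\to M$. Let $b\in H^1(F,B)$ be a lift of $c$. Its restriction to $K$ lies in $(K^\times\otimes B)^\Gamma$. Applying the retraction, we get an element of $(M\otimes B)^\Gamma$ lifting $\theta$. In other words, $\theta$ lifts to an equivariant map $\tilde\theta:M^*\to B$.

Since $\W$ is finite \'etale over $\Z_p$, the multiplication map $\W\otimes_\Z C\to C$ has a natural $\W$-linear section. Let $Y\subset\W\otimes_\Z M^*$ be the inverse image, under $\Id\otimes\theta$, of the image of this section. It is an extension of $C$ by $\Lambda:=\W\otimes_\Z\Z[X]^*$. The $\W$-linear extension of $\tilde\theta$ maps $Y$ to $B$, over the identity of $C$. This is iii).

Assume iii). Let $p^a$ kill $A$ and $C$. The identity of $\Lambda$ extends to a map $Y\to p^{-a}\Lambda$, and the map $\Lambda\to A$ factors through $\Lambda/p^a$. So $\E$ is a pushforward of a pullback of the extension given by the basic epimorphism $\Lambda/p^{2a}\to\Lambda/p^a$. This is i).

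Finally, i) implies ii). Indeed, over $G_F$, the generating extensions are $1$-surjective by Kummer theory, and the operations defining Kummer type preserve $1$-surjectivity \cite[\S14]{DCF}.
\end{dem}

\begin{coro}\label{factor}
Assume moreover that $C=P/N$, where $P$ is a $p$-permutation lattice, and that $\E$ is the pushforward of $0\to N\to P\to C\to0$ by a map $\pi:N\to A$. If $c$ lifts to $H^1(F,B)$, then $\pi$ factors through a permutation lattice.
\end{coro}

\begin{dem}
Let $\alpha:P\to B$ be the natural map, which restricts to $\pi$ on $N$. Let $g:Y\to B$ be given by iii). By (\ref{ext}), the map $P\to C$ lifts to $\beta:P\to Y$. Then $\beta(N)\subset\Lambda$, and $\alpha-g\beta$ maps $P$ to $A$. Hence $\pi=(\alpha-g\beta)_{|N}+g\beta_{|N}$ factors through $P\oplus\Lambda$, which is a direct summand of a permutation lattice.
\end{dem}

\section{The Optimal Lifting Theorems.}\label{sec7}

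The integers $e$ and $\nu$ are those of the Introduction.

\begin{thm}[Lifting, for all $n$]\label{A}
Let $G$ be a profinite group, and let $V$ be a $(k,G)$-module of dimension $d\geq2$. Let $n\geq0$ and $s,t\geq1$ be integers.

1) The extension $p^{\min(t,\nu)}\E(\Frob^t)$ is of Kummer type, of depth $\leq n+t$. If $\T$ is $s$-cyclotomic of that depth, then $p^{\min(t,\nu)}$ kills the cokernel of
$$H^s(H,\Om^{n+t}(V^{(-t)})\otimes\T)\lra H^s(H,\Om^n(V)\otimes\T),$$
for every open subgroup $H\subset G$.

2) The extension $p^\nu\E(\sigma_n)$ is of Kummer type, of depth $\leq\max(n,e)$. If $\T$ is $s$-cyclotomic of that depth, then $p^\nu$ kills the cokernel of
$$H^s\Big(H,\bigoplus_{L\in\mathbb P(V)}\Om^n(L)\otimes\T\Big)\lra H^s(H,\Om^n(V)\otimes\T),$$
for every open subgroup $H\subset G$.

3) If $q>2$, $d\geq3$ and $n\geq e-1$, then 2) holds with depth $n$.
\end{thm}

\begin{dem}
Put $j:=n+1$. We use the identifications of Proposition \ref{model}. By Lemma \ref{local}, it suffices to lift the relevant multiples of $\Id_{C_j}$ locally, with the stated depths.

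If $q=2$, we split $R$ as in Lemma \ref{inversion}. On the trivial summand, $\Frob^t$ is $(n+t)$-basic and $\sigma_n$ is $n$-basic. We may thus replace $R$ by $R_0$. In all cases, we are then in the setting of Lemma \ref{first} and Proposition \ref{approx}, with $a=e$.

If $j\geq e$, then $\nu=0$. Part 1) follows from Lemma \ref{first}, and part 2) from Proposition \ref{approx}. Part 3) differs from part 2) only for $n=e-1$, where it follows from Proposition \ref{edge}.

Assume that $j<e$, so that $\nu=\min(j,e-j)$. The map $p^j\Id_{C_j}$ is zero, and $p^t\Id_{C_j}$ lifts to $\Ver^t:C_j\to C_{j+t}$. It remains to lift $p^{e-j}\Id_{C_j}$, which is the composite
$$C_j\xrightarrow{\ \Ver^{e-j}\ }C_e\lra C_j.$$
In 1), this is needed only when $e\leq j+t$. Then $C_{j+t}\to C_e$ is an $(n+t)$-cover, by Lemma \ref{first}. In 2), Proposition \ref{approx} lifts $\Ver^{e-j}$ $e$-locally to $P/p^e$, which we then project to $P/p^j$.
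\end{dem}

\begin{thm}[Optimality]\label{B}
Let $F_0$ be a field of characteristic not $p$, containing all roots of unity of $p$-power order. Let $k$ be any finite field of characteristic $p$, and let $d\geq2$, $n\geq0$ and $s\geq1$ be integers. There exist a finitely generated extension $F/F_0$, a $d$-dimensional $(k,G_F)$-module $V$, on which $G_F$ acts through an elementary abelian $p$-group, and a class
$$c\in H^s(F,\Om^n(V)),$$
with the following properties.

1) For every $t\geq1$, the order of $c$ modulo the image of $\Frob^t$ is exactly $p^{\min(t,\nu)}$.

2) The order of $c$ modulo the image of $\sigma_n$ is exactly $p^\nu$.
\end{thm}

\begin{dem}
We begin with $s=1$. Choose $V$ such that $V^{(n)}$ is the representation of the group $U$ considered in section \ref{sec5}. Put $j:=n+1$, so that $\Om^n(V)=C_j$. Let $F$ and $c$ be given by Theorem \ref{generic}, for $\Gamma=U$ and $C=C_j$. By Theorem \ref{A}, applied to trivial cyclotomic modules, the two orders are at most as stated.

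Suppose that $p^uc$ lifts to $H^1(F,C_{j+t})$. Then the connecting map of $p^u\E(\Frob^t)$ kills $c$. This extension is the pushforward of $0\to N_j\to P\to C_j\to0$ by
$$p^u\pi:N_j\lra N_j/N_{j+t}.$$
By Corollary \ref{factor}, $p^u\pi$ factors through a permutation lattice. Proposition \ref{lower} then gives $u\geq\min(t,\nu)$, which proves 1).

By Kummer theory, the map $H^1(F,P/p^{j+t})\to H^1(F,P/p^j)$ is onto. Thus the image of $\sigma_n$ is contained in that of $\Frob^t$, for every $t$. Taking $t\geq\nu$, we get 2).

To pass from degree $s$ to degree $s+1$, replace $F$ by the rational function field $F(x)$, and $c$ by $c\cup(x)$. Here $(x)$ is the Kummer class of $x$, modulo a large power of $p$. The order of a class modulo the image of an epimorphism is the order of its image under the connecting map $\delta$. We have $\delta(c\cup(x))=\delta(c)\cup(x)$. For a $(\W,G_F)$-module $A$, the map
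$$H^{s+1}(F,A)\lra H^{s+2}(F(x),A),\qquad a\mapsto a\cup(x),$$
is injective: up to sign, the residue at $x=0$ is a left inverse \cite[Part I, \S7]{GMS}. All the orders are therefore unchanged.
\end{dem}

\begin{coro}[The exact stable range]\label{range}
Fix $k$, and integers $d\geq2$, $n\geq0$ and $s,t\geq1$. Let $f$ stand for one of the two maps $\Frob^t$ and $\sigma_n$. The following are equivalent.

i) We have $n\geq r(d-1)-1$ if $q>2$, and $n\geq d-3$ if $q=2$.

ii) The map $f$ is of Kummer type, for every profinite group $G$ and every $d$-dimensional $(k,G)$-module $V$.

iii) The map $f\otimes\Z_p(s)$ is onto on $H^s(F,-)$, for every field $F$ of characteristic not $p$ and every $d$-dimensional $(k,G_F)$-module $V$.
\end{coro}

\begin{dem}
Condition i) means that $\nu=0$. The Norm Residue Isomorphism Theorem \cite{Vo} implies that $\mu_{p^{D+1}}^{\otimes s}\to\mu_p^{\otimes s}$ is $s$-surjective, so that $\W\otimes\mu_{p^{D+1}}^{\otimes s}$ is $s$-cyclotomic, for every $D$. Hence i) implies ii) and iii), by Theorem \ref{A}. If $\nu>0$, then Theorem \ref{B} contradicts iii). In degree one it contradicts ii) as well, since surjections of Kummer type are $1$-surjective over fields containing $F_0$.
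\end{dem}

For $n=0$, Shapiro's Lemma turns this into a concrete statement. The twist can be omitted, because it permutes the representations of a given dimension.

\begin{coro}
Fix $k$, $d\geq2$ and $s\geq1$. The following are equivalent.

i) For every field $F$ of characteristic not $p$, and every $d$-dimensional $(k,G_F)$-module $V$, the group $H^s(F,V)$ is generated by the corestrictions of classes with values in lines $L\subset V$, taken from the stabilizers of these lines.

ii) Either $d=2$ and $k=\F_p$, or $d=3$ and $k=\F_2$.
\end{coro}

\begin{rem}
If $e\geq2n+2$, then $\nu=n+1$. The class of Theorem \ref{B} then has order $p^{n+1}$, and none of its nonzero multiples is induced from dimension one. For fixed $d$ and $n$, this happens as soon as $k$ is large enough. So the stable range cannot be bounded independently of $k$, even for $d=2$.
\end{rem}

\begin{rem}
The depth in Theorem \ref{A} is the least one for which the twisted statement makes sense, in part 1), in part 2) for $n\geq e$, and in part 3). We make no claim of minimality for the depth $e$ in the remaining cases of part 2), namely $n<e-1$, and $n=e-1$ with $d=2$ or $q=2$. The exponents, and the stable range, are optimal in all cases.
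\end{rem}

\end{document}
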